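\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmHL}{Theorem (\cite[Theorem 2.6]{HL3})}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sym}{\operatorname{Sym}^2(\R^n)}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}
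\newcommand{\ob}{\overline\Omega}
\newcommand{\bo}{\partial\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\subhead}[1]{\medskip\centerline{\bf #1}\smallskip}

\begin{document}

\title[Generalized equations and their defining pairs]
{The Dirichlet problem for generalized equations:\\ arbitrary domains and the role of the defining pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair of subequations $(\bE,\bG)$ defines a generalized equation $\bH$ and a mirror $\bH^*$. Harvey and Lawson proved that on a smooth, suitably convex domain the Dirichlet problem is solvable for all continuous data exactly when $\bH^*$ has no interior. We give a necessary and sufficient condition on an arbitrary bounded domain.

We then show that solvability for an individual boundary function is not decided by the set $\bH$. For $n\ge6$ there is an elliptic operator $f$, and a function $u$ of class $C^{1,\gamma}$ for all $\gamma<1$, such that $f(D^2u)=c$ in the viscosity sense for every $c\in[0,1]$. This settles the three questions of Harvey and Lawson on how harmonics depend on the defining pair. The regularity is optimal in the H\"older scale. We also prove that no such function exists in the plane.
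\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{HL3} Harvey and Lawson extended their Dirichlet duality theory to differential relations cut out by two subequations. Their main theorem reads off existence and uniqueness from two sets of matrices. It assumes a smooth, strictly convex boundary, and it concerns all boundary functions at once. This paper removes the first restriction and shows what happens without the second.

\subhead{Short Preliminaries}

Let $\cP\subset\Sym$ be the cone of nonnegative matrices. We write $A(e)=\langle Ae,e\rangle$ and $Q_A(x)=\frac12A(x)$, and $\sim$ denotes the complement. A {\bf subequation} is a closed set $\bF$ with $\bF+\cP\subset\bF$. It satisfies $\bF=\overline{\Int\bF}$, and its {\bf dual} is $\wt\bF=-(\sim\Int\bF)$. A function is {\bf $\bF$-subharmonic} if the Hessians of its upper test functions lie in $\bF$.

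A pair of subequations $(\bE,\bG)$ defines a {\bf generalized equation} and its {\bf mirror},
\[
\bH=\bE\cap(-\wt\bG),\qquad \bH^*=\bG\cap(-\wt\bE).
\]
A continuous function $h$ is {\bf $(\bE,\bG)$-harmonic} if $h$ is $\bE$-subharmonic and $-h$ is $\wt\bG$-subharmonic. When $\bE=\bG=\bF$ we say {\bf $\partial\bF$-harmonic}. Different pairs can define the same set $\bH$. One of them is the {\bf canonical pair}, given by $\bE=\overline{\bH+\cP}$ and $-\wt\bG=\overline{\bH-\cP}$. Its harmonics are harmonic for every other pair defining $\bH$ \cite[Proposition 3.3]{HL3}.

{\bf Existence} (respectively {\bf uniqueness}) holds on a bounded domain $\Omega$ if each $\varphi\in C(\bo)$ has at least (respectively at most) one extension in $C(\ob)$ that is $(\bE,\bG)$-harmonic on $\Omega$.

\begin{thmHL}
Uniqueness holds on $\Omega$ if and only if $\Int\bH=\emptyset$. If $\bo$ is smooth and strictly $\bG$- and $\wt\bG$-convex, then existence holds if and only if $\Int\bH^*=\emptyset$.
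\end{thmHL}

\subhead{The Results}

Call $\Omega$ {\bf $\bF$-regular} if every boundary point has $\bF$-subharmonic barriers, in the sense of Definition \ref{def:reg}.

\begin{thmA}
On an arbitrary bounded domain $\Omega\subset\R^n$, existence holds for $(\bE,\bG)$ if and only if $\Int\bH^*=\emptyset$ and $\Omega$ is both $\bE$-regular and $\wt\bG$-regular.
\end{thmA}

This is stronger than the theorem above even for smooth domains, since $\bG$-convexity is replaced by the weaker $\bE$-convexity.

The best conceivable complement to these theorems would say that the harmonics depend only on $\bH$. Then so would solvability for each individual $\varphi$. Harvey and Lawson ask about this in three forms \cite[\S\S4,5]{HL3}.
\begin{itemize}
\item[(Q1)] Can one function be harmonic for two disjoint equations $\partial\bE$ and $\partial\bG$? This is their Constant Coefficient Subequation Question, which originates in \cite[\S8]{HL2}.
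\item[(Q2)] Can a pair defining $\bH$ have a harmonic that is not canonical? This is their Broadened Equation Question.
\item[(Q3)] If $\bH$ consists of traceless matrices, must the harmonics of every defining pair be classical harmonic functions? This is their Question 4.6.
\end{itemize}
Our main result shows that independence of the pair fails even for $\bH=\emptyset$.

\begin{thmB}
Let $n\ge6$. There is a locally Lipschitz function $f:\Sym\to\R$, with $f(A+P)>f(A)$ whenever $P>0$, and a function $u$ belonging to $C^{1,\gamma}_{\rm loc}(\R^n)$ for all $\gamma<1$, such that
\[
f(D^2u)=c\quad\text{in the viscosity sense on $\R^n$, for every }c\in[0,1].
\]
\end{thmB}

So the answer to (Q1) is yes. Such a function cannot be twice differentiable at any point, so $C^{1,\gamma}$ cannot be improved to $C^{1,1}$. By \cite{Tr}, $f$ cannot be uniformly elliptic. In Section \ref{sec:ex} we deduce that for $n\ge6$ \emph{every} compact generalized equation has a defining pair with a non-canonical harmonic. This answers (Q2) with yes and (Q3) with no. An elementary example answers (Q2) for all $n\ge3$. The plane, on the other hand, is rigid.

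\begin{thmC}
If $n\le2$, no function on a nonempty open subset of $\R^n$ is harmonic for two disjoint equations.
\end{thmC}

We do not decide (Q1) for $n=3,4,5$.

\subhead{Earlier Work}

Whether a viscosity solution determines the right-hand side of its equation is an old question; see \cite[Remark 2.5]{CIL}. The closest result to Theorem B is due to Tran and Yu \cite{TY}. They found a nowhere differentiable function on a ball in $\R^4$ that solves a \emph{first-order} equation $H(Du)=c$ for an interval of values $c$. Our proof shares two ideas with theirs. Extra variables make a test function record its point of contact, and an iteration tilts a preferred direction slightly at each step. In second order the operator must be monotone, and a convex direction and a concave direction must both survive every step. This is the purpose of Lemmas \ref{lem:model} and \ref{lem:step}. The oscillations are in the spirit of Nash \cite{Na}, and the operator is built after the solution, as in \cite{NV}. A different pathology, non-uniqueness for a variable right-hand side, appears in \cite{BO}.

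Theorem A combines standard tools: Perron's method, Walsh's translation argument \cite{W}, and barriers like those of Sibony \cite{Si}.

\section{The Main Theorem on Arbitrary Domains}

\begin{defn}\label{def:reg}
A bounded domain $\Omega$ is {\bf $\bF$-regular} if for all $x_0\in\bo$ and $K,\e>0$ there is $b\in C(\ob)$, $\bF$-subharmonic on $\Omega$, with
\[
b(x)\le-K|x-x_0|^2\ \text{ on }\ob\qquad\text{and}\qquad b(x_0)\ge-\e .
\]
\end{defn}

Suppose $\bo$ is smooth and strictly $\bF$-convex. By \cite[Theorem 5.12]{HL1} there are a defining function $\rho$ and $\eta>0$ such that $C(\rho-\eta|x|^2)$ is $\bF$-subharmonic for all large $C$. Then $b=C(\rho-\eta|x-x_0|^2)$ shows that $\Omega$ is $\bF$-regular. Moreover $\Int\bH^*=(\Int\bG)\cap(\sim\bE)$, which is empty exactly when $\bG\subset\bE$. In that case $\bG$-regularity implies $\bE$-regularity. Hence Theorem A contains the existence criterion of Harvey and Lawson.

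\begin{lemma}\label{lem:minorant}
If $\Omega$ is $\bF$-regular and $\Phi\in C(\ob)$, there is $u\in C(\ob)$, $\bF$-subharmonic on $\Omega$, with $u\le\Phi$ on $\ob$ and $u=\Phi$ on $\bo$.
\end{lemma}

\begin{proof}
Fix $j\ge1$ and $x_0\in\bo$, and take $b$ with $\e=1/j$ and $K$ large. Then $\Phi(x_0)-1/j+b$ lies below $\Phi$ on $\ob$ and exceeds $\Phi-3/j$ near $x_0$. A maximum $u_j$ of finitely many such functions satisfies $u_j\le\Phi$, and $u_j\ge\Phi-3/j$ on $\bo$. For $j\ge2$, enlarge $K$ so that $u_j\le\min u_1$ wherever $\dist(x,\bo)\ge1/j$. Then $u=\sup_ju_j$ is locally a finite maximum in $\Omega$. It is continuous at $\bo$ because $u_j\le u\le\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
\emph{Necessity.} Assume existence. Suppose $A\in(\Int\bG)\cap(\sim\bE)$, and let $h$ be a solution with boundary values $Q_A$. Then $h-Q_A$ has no local maximum and no local minimum in $\Omega$, although it vanishes on $\bo$. This is impossible, so $\Int\bH^*=\emptyset$. (This implication is already in \cite{HL3}.)

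If $\bE=\Sym$, then $\bE$-regularity is trivial. Otherwise $-2KI\notin\bE$ for all large $K$. Let $h$ be a solution with boundary values $-K|x-x_0|^2$. Then $h+K|x-x_0|^2$ has no local maximum in $\Omega$, so it is nonpositive and $b=h$ is a barrier. The argument for $\wt\bG$ is the same, using $-h$.

\emph{Sufficiency.} Now $\bG\subset\bE$. Extend $\varphi$ to $\Phi\in C(\ob)$. Lemma \ref{lem:minorant} gives continuous functions $u\le\Phi\le w$, equal to $\varphi$ on $\bo$, such that $u$ is $\bE$-subharmonic and $-w$ is $\wt\bG$-subharmonic.

Let $\cF$ consist of the upper semicontinuous functions $v$ on $\ob$ with $u\le v\le w$ whose upper test functions have Hessian in $\bG$ at all points where $v>u$. It contains $u$ and is closed under finite maxima. Put $h=\sup\cF$. By the usual stability of subsolutions \cite[Lemma 4.2]{CIL}, the upper semicontinuous regularization of $h$ is in $\cF$. Hence $h\in\cF$.

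To prove continuity, let $\omega$ be a modulus of continuity for $u$ and $w$, and put $d=\dist(\cdot,\bo)$. Then $w-u\le2\omega(d)$. For $y\ne0$ put $\sigma=3\omega(2|y|)$ and
\[
v(x)=\max\{u(x),\,h(x+y)-\sigma\}\ \text{ if }d(x)>|y|,\qquad v(x)=u(x)\ \text{ otherwise.}
\]
Then $v\le w$, and $v=u$ where $d\le2|y|$. If $v(x)>u(x)$, then $h(x+y)>u(x+y)$. Thus $v\in\cF$, and so $h(x+y)\le h(x)+\sigma$ whenever $d(x)>|y|$. Hence $h$ is continuous in $\Omega$. It is continuous at $\bo$, with values $\varphi$, since $u\le h\le w$.

An upper test function for $h$ has Hessian in $\bG\subset\bE$ where $h>u$. Where $h=u$ it is an upper test function for $u$. So $h$ is $\bE$-subharmonic.

Finally, suppose $\psi$ is a lower test function for $h$ at $x_0$ with $D^2\psi(x_0)\in\Int\bG$. It cannot be a lower test function for $w$, so $h(x_0)<w(x_0)$. Replace $h$ near $x_0$ by $\max\{h,\psi-\eta|x-x_0|^2+\eta'\}$, with $0<\eta'\ll\eta\ll1$. This gives a member of $\cF$ exceeding $h$ at $x_0$, a contradiction. So $-h$ is $\wt\bG$-subharmonic.
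\end{proof}

\begin{example}
Take $\bE=\wt\cP=\{\lambda_{\max}\ge0\}$ and $\bG=\cP$, so that $\bH$ is the set of non-definite matrices. The barriers $-K|x-x_0|$ show that every bounded domain is $\wt\cP$-regular. So existence holds on every bounded domain, whereas \cite[Theorem 2.6]{HL3} requires a smooth strictly convex one.
\end{example}

\section{A Function Harmonic for Disjoint Equations}

For a continuous function $u$ on a nonempty open set, let $\bE_u$ be the closure of the set of Hessians of all its upper test functions, at all points. Define $\bL_u$ in the same way with lower test functions. Then $\bE_u$ and $-\bL_u$ are nonempty subequations, and
\begin{equation}\label{eq:EL}
u\text{ is $(\bE,\bG)$-harmonic}\iff\bE_u\subset\bE\ \text{ and }\ \bL_u\subset-\wt\bG .
\end{equation}
If $u$ has a second-order Taylor expansion at some point, its Hessian there lies in $\bE_u\cap\bL_u$. We shall construct $u$ with $\bE_u\cap\bL_u=\emptyset$.

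\subhead{The Periodic Model}

In this section ``periodic'' means of period $1$ in each variable, unless stated otherwise.

\begin{lemma}\label{lem:model}
Given $\delta,\theta,M>0$, there are smooth periodic functions $\Psi,p,q$ of $(s,y,z)\in\R^3$ with the following properties. They are independent of $s$ when $y$ or $z$ is near an integer, $|p|,|q|\le\theta$, and the functions
\[
\Pi^+=D^2\Psi(\partial_y+p\,\partial_s),\qquad\Pi^-=-D^2\Psi(\partial_z+q\,\partial_s)
\]
satisfy $\Pi^\pm\ge-\delta$ and $\max\{\Pi^+,\Pi^-\}\ge M$ everywhere.
\end{lemma}

\begin{proof}
Let $S\subset\R$ be the $\eta$-neighborhood of $\Z$. For small $\eta$ there is a smooth periodic $\zeta$ with
\[
\zeta''\ge-\delta/2\ \text{ everywhere},\qquad\zeta''\ge M+\delta\ \text{ on }S,
\]
since $\zeta''$ need only have mean zero. Choose smooth periodic functions $\kappa,\chi:\R\to[0,1]$ that vanish near $\Z$, with $\kappa=1$ off $S$ and $\chi=1$ near $\operatorname{supp}\kappa$. Choose a smooth $2\pi$-periodic function $g$ with $|g''|\le\frac14$ such that $g'$ equals a constant $g_0>0$ on $\{\cos t\ge-\frac12\}$.

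For $L\in2\pi\mathbb N$ and $0\le y\le1$ put
\[
\Psi=\zeta(y)-\zeta(z)+c\,\chi(y)\chi(z)\bigl(-\cos Ls+y\,g(Ls)\bigr),
\]
and extend periodically in $y$. Fix $c>0$ so small that, for every $L$,
\begin{equation}\label{eq:pure}
\Psi_{yy}\ge\zeta''(y)-\delta/2,\qquad-\Psi_{zz}\ge\zeta''(z)-\delta/2 .
\end{equation}
Write $a=\Psi_{ss}$ and $b=\Psi_{sy}$. On the support of $\kappa(y)\kappa(z)$, with $0\le y\le 1$, we have
\[
a=cL^2\bigl(\cos Ls+y\,g''(Ls)\bigr),\qquad b=cL\,g'(Ls),\qquad\Psi_{sz}=0 .
\]
Put $K=(M+\delta)/\theta^2$, and take $L$ so large that $cL^2>8K$ and $cLg_0\ge2\theta K$. On this support, $\cos Ls<-\frac12$ implies $a\le-cL^2/4<-2K$. Therefore
\begin{equation}\label{eq:ab}
a\ge-2K\quad\Longrightarrow\quad b\ge2\theta K .
\end{equation}

Let $\rho:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2K]$ and to $1$ on $[-K,\infty)$. Set
\[
p=\theta\,\kappa(y)\kappa(z)\,\rho(a),\qquad q=\theta\,\kappa(y)\kappa(z)\,\rho(-a-2K).
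\]
Then, everywhere,
\[
\Pi^+=\Psi_{yy}+p(pa+2b),\qquad\Pi^-=-\Psi_{zz}-q^2a .
\]
Where $p\ne0$, \eqref{eq:ab} gives $pa+2b\ge2\theta K$. Where $q\neq0$, we have $a<0$. So the last term in each formula is nonnegative. By \eqref{eq:pure}, $\Pi^\pm\ge-\delta$. Also $\Pi^+\ge M$ if $y\in S$, and $\Pi^-\ge M$ if $z\in S$.

Suppose $y,z\notin S$. If $a\ge-K$, then $p=\theta$ and $\Pi^+\ge-\delta+2\theta^2K\ge M$. If $a\le-K$, then $q=\theta$ and $\Pi^-\ge-\delta+\theta^2K=M$.
\end{proof}

\subhead{The Iteration}

For a triple $(v,\alpha,\beta)$ of smooth periodic functions of $(x,y,z)\in\R^3$, put
\[
\Lambda^+=D^2v(\partial_y+\alpha\,\partial_x),\qquad\Lambda^-=-D^2v(\partial_z+\beta\,\partial_x).
\]
The next lemma makes one of these two quantities large at each point, while neither decreases appreciably anywhere.

\begin{lemma}\label{lem:step}
Given a triple, numbers $\e,M>0$, and $\gamma\in(0,1)$, there is a triple $(\hat v,\hat\alpha,\hat\beta)$ with
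\[
\|\hat v-v\|_{C^{1,\gamma}}\le\e,\qquad|\hat\alpha-\alpha|\le\e,\qquad|\hat\beta-\beta|\le\e,
\]
\[
\hat\Lambda^\pm\ge\Lambda^\pm-\e,\qquad\max\{\hat\Lambda^+,\hat\Lambda^-\}\ge M .
\]
\end{lemma}

\begin{proof}
Let $\delta=\e/3$. Choose $\theta\le\e$ so small that, with $v$ fixed, changing $\alpha$ and $\beta$ by at most $\theta$ changes $\Lambda^\pm$ by at most $\delta$. Take $\Psi,p,q$ from Lemma \ref{lem:model}, with $M$ replaced by $M+\e+\sup|\Lambda^+|+\sup|\Lambda^-|$.

Let $\tau$ be the reciprocal of a large integer. For $j,k\in\Z$, on the column $j\tau\le y\le(j+1)\tau$, $k\tau\le z\le(k+1)\tau$, define
\[
\phi=x-(y-j\tau)\,\alpha(x,y,z)-(z-k\tau)\,\beta(x,y,z),\qquad\Phi=(\phi,y,z),
\]
\[
W=\tau^2\Psi(\Phi/\tau),\quad\hat v=v+W,\quad\hat\alpha=\alpha+p(\Phi/\tau),\quad\hat\beta=\beta+q(\Phi/\tau).
\]
Near the walls of the columns these expressions do not involve $\phi$. So they define smooth periodic functions on $\R^3$.

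In the following estimates the constants are independent of $\tau$ and of the column. We have $D^2\phi=O(1)$ and
\[
\phi_x=1+O(\tau),\qquad\phi_y=-\alpha+O(\tau),\qquad\phi_z=-\beta+O(\tau).
\]
Hence, with $p$ and $q$ evaluated at $\Phi/\tau$,
\[
d\Phi(\partial_y+\hat\alpha\,\partial_x)=\partial_y+p\,\partial_s+O(\tau),\qquad
d\Phi(\partial_z+\hat\beta\,\partial_x)=\partial_z+q\,\partial_s+O(\tau).
\]
The chain rule gives $D^2W(e)=D^2\Psi(d\Phi\,e)+\tau\Psi_s\,D^2\phi(e)$. So for small $\tau$,
\[
\hat\Lambda^\pm\ge\Lambda^\pm-2\delta+\Pi^\pm(\Phi/\tau).
\]
This proves the assertions about $\hat\Lambda^\pm$. Finally, $D^iW=O(\tau^{2-i})$ for $i=0,1,2$. By interpolation, $\|W\|_{C^{1,\gamma}}=O(\tau^{1-\gamma})$.
\end{proof}

\begin{prop}\label{prop:base}
There is a periodic function $v$ on $\R^3$, of class $C^{1,\gamma}$ for all $\gamma<1$, such that each $\xi\in\R^3$ has at least one of the following properties.
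\begin{itemize}
\item[$(+)$] For every $M$, there is a neighborhood of $\xi$ in which the Hessians of all upper test functions for $v$ have $\lambda_{\max}\ge M$.
\item[$(-)$] For every $M$, there is a neighborhood of $\xi$ in which the Hessians of all lower test functions for $v$ have $\lambda_{\min}\le-M$.
\end{itemize}
\end{prop}

\begin{proof}
Start from $(0,0,0)$. At step $k\ge1$ apply Lemma \ref{lem:step} with $\e=2^{-k}$, $M=k$ and $\gamma=k/(k+1)$. The resulting functions $v_k$ converge in every $C^{1,\gamma}$ to a function $v$. Moreover $|\alpha_k|,|\beta_k|\le1$, and $\Lambda_l^\pm\ge\Lambda_k^\pm-1$ for $l\ge k$.

Fix $\xi$. For one choice of sign, $\Lambda_k^\pm(\xi)\ge k$ for infinitely many $k$. Suppose the sign is $+$, and take such a $k\ge2$. On the neighborhood $\{\Lambda_k^+>k-1\}$ of $\xi$ we have $\Lambda_l^+>k-2$ for all $l\ge k$. Since $|\partial_y+\alpha_l\partial_x|^2\le2$, it follows that $\lambda_{\max}(D^2v_l)\ge(k-2)/2$ there. This inequality passes to the uniform limit in the viscosity sense, which proves $(+)$. The other sign gives $(-)$.
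\end{proof}

\subhead{Recording the Point of Contact}

The next step is a second-order form of the lift in \cite{TY}. For $(\xi,w)\in\R^3\times\R^3$ put
\begin{equation}\label{eq:u}
u(\xi,w)=v(\xi)+\xi_1w_2w_3+\xi_2w_3w_1+\xi_3w_1w_2 .
\end{equation}
For $n>6$, regard $u$ as independent of the remaining variables.

\begin{prop}\label{prop:disjoint}
The function \eqref{eq:u} satisfies $\bE_u\cap\bL_u=\emptyset$.
\end{prop}

\begin{proof}
The Hessian of $u$ in $w$ is a traceless matrix $T(\xi)$, and $T$ is linear and injective. Suppose $A=\lim A_k=\lim B_k$. Here $A_k$ is the Hessian of an upper test function at a point with first component $\xi_k$, and $B_k$ is that of a lower test function at a point with first component $\xi_k'$.

Restricting the test functions to the $w$-directions gives $T(\xi_k)\le A_k|_w$ and $T(\xi_k')\ge B_k|_w$. Traceless matrices that are bounded on one side are bounded. So we may assume $\xi_k\to\xi$ and $\xi_k'\to\xi'$. Then $T(\xi)\le A|_w\le T(\xi')$. A nonnegative traceless matrix is zero, so $\xi=\xi'$.

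For fixed $w$, the function $u$ is $v$ plus a linear function. Hence $A_k|_\xi$ and $B_k|_\xi$ are bounded sequences of Hessians of upper and lower test functions for $v$, at points tending to $\xi$. This contradicts Proposition \ref{prop:base}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $u$ be as in \eqref{eq:u}, and let $d$ denote distance in the operator norm. Put
\[
f(A)=\frac{d(A,\bL_u)}{d(A,\bL_u)+d(A,\bE_u)}+d(A,\sim\bE_u)-d(A,\sim\bL_u).
\]
By Proposition \ref{prop:disjoint}, $f$ is well defined and locally Lipschitz. The distance to a set stable under adding $\cP$ is nonincreasing in $A$, and the distance to a set stable under subtracting $\cP$ is nondecreasing. So $f$ is nondecreasing.

A line $A+tI$ meets $\bL_u$ in a ray $t\le t_0$ and $\bE_u$ in a ray $t\ge t_1$, where $t_0<t_1$. On the three resulting intervals, $f$ equals
\[
t-t_0,\qquad\frac{t-t_0}{t_1-t_0},\qquad1+t-t_1 .
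\]
Hence $f(A+P)>f(A)$ for $P>0$. Also $f\ge1$ on $\bE_u$ and $f\le0$ on $\bL_u$. Thus $u$ solves $f(D^2u)=c$ for each $c\in[0,1]$.
\end{proof}

The subequations $\{f\ge c\}$, $0\le c\le1$, have the pairwise disjoint boundaries $\{f=c\}$, and $u$ is harmonic for all of them.

\section{Examples of Dependence on the Defining Pair}\label{sec:ex}

\begin{theorem}\label{thm:compact}
Let $n\ge6$ and let $\bH\subset\Sym$ be any compact generalized equation. Some pair $(\bE,\bG)$ defining $\bH$ has a harmonic $u$ on $\R^n$ which is of class $C^{1,\gamma}_{\rm loc}$ for all $\gamma<1$ and is not a canonical harmonic on any nonempty open set.

If $\Int\bH=\emptyset$, then on every bounded domain the Dirichlet problem with data $u|_{\bo}$ is solvable for $(\bE,\bG)$ but not for the canonical pair.
\end{theorem}

\begin{proof}
Take $u$ from \eqref{eq:u}. Since $\Sym$ is connected, the complement of $\bE_u\cup\bL_u$ contains a ball, with center $A$ say. Replace $u$ by $\lambda(u-Q_A)$ with $\lambda$ large. Then $\bH$ is disjoint from $\bE_u\cup\bL_u$. By monotonicity, $\bE_u$ misses $\bH-\cP$ and $\bL_u$ misses $\bH+\cP$.

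The sets $\bH\pm\cP$ are closed, so we can define a pair by
\[
\bE=\bE_u\cup(\bH+\cP),\qquad-\wt\bG=\bL_u\cup(\bH-\cP).
\]
Then $\bE\cap(-\wt\bG)=(\bH+\cP)\cap(\bH-\cP)$, which equals $\bH$ by \cite[Theorem 3.5]{HL3}. By \eqref{eq:EL}, $u$ is $(\bE,\bG)$-harmonic.

Since $\bH$ is bounded, canonical harmonics are locally semiconvex, hence twice differentiable almost everywhere. But $u$ is nowhere twice differentiable. Finally, if $\Int\bH=\emptyset$, a canonical solution with data $u|_{\bo}$ would be $(\bE,\bG)$-harmonic. It would then equal $u$ by uniqueness.
\end{proof}

The theorem applies to $\bH=\{0\}$ and to the constrained Laplacians $\{\operatorname{tr}A=0,\ -rI\le A\le rI\}$. This gives the negative answer to (Q3).

For (Q2) alone, three dimensions suffice, and the harmonic can be locally semiconcave.

\begin{example}\label{ex:cone}
On $\R^2\times\R$, with coordinates $(z,t)$, let $u=-(1+t^2)|z|$. Write $A'$ for the restriction of $A$ to $\R^2$, and put
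\begin{align*}
\bF&=\{\lambda_{\max}(A')\ge0\},\qquad\bE=\bF\cup\{A(\partial_t)\ge0\},\\
-\wt\bG&=\{A(\partial_t)\le-2r\text{ and }\lambda_{\min}(A')\le-1/r\text{ for some }r>0\}.
\end{align*}
These sets are closed and have the required monotonicity.

Where $z\neq0$, the radial second derivative of $u$ vanishes, so $D^2u\in\bF$. Also $D^2u\in-\wt\bG$ there, with $r=|z|$. On the axis $z=0$ there are no lower test functions, and upper ones have $A(\partial_t)\ge0$. So $u$ is $(\bE,\bG)$-harmonic.

However, $\bH=\bE\cap(-\wt\bG)\subset\bF$, so $\overline{\bH+\cP}\subset\bF$. The function $-|z|^2$ is an upper test function for $u$ at the origin, and its Hessian is not in $\bF$. Thus $u$ is not a canonical harmonic. Adding variables gives an example for each $n\ge3$.
\end{example}

\section{The Planar Case}

If $u$ is harmonic for both $\partial\bF_1$ and $\partial\bF_2$, then $\bE_u\cap\bL_u\subset\partial\bF_1\cap\partial\bF_2$ by \eqref{eq:EL}. So Theorem C is a consequence of the following.

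\begin{theorem}\label{thm:plane}
If $u$ is continuous on a nonempty open subset of $\R^n$, $n\le2$, then $\bE_u\cap\bL_u\ne\emptyset$.
\end{theorem}

The case $n=1$ follows from $n=2$ by adding a variable. For the rest of the section let $n=2$, write $\bE=\bE_u$ and $\bL=\bL_u$, and \emph{assume that} $\bE\cap\bL=\emptyset$. We shall find a point where $u$ is twice differentiable, which is a contradiction. As in Bernstein's theorem on saddle graphs, the argument uses the fact that ascending and descending paths in the plane cannot cross.

\begin{lemma}\label{lem:dich}
After replacing $u$ by $-u$ if necessary, there is $A\in\Int\bE$ for which $\bE\cap(A-\cP)$ is bounded.
\end{lemma}

\begin{proof}
Suppose the conclusion fails for both $u$ and $-u$. Given $A\in\Int\bE$, there are $B_k\in\bE$ with $A-B_k\ge t_k\,\xi_k\otimes\xi_k$, where $t_k\to\infty$ and the unit vectors $\xi_k$ converge. Let $\eta$ be a unit vector orthogonal to their limit. If $C(\eta)>A(\eta)$, then $C\ge B_k$ for large $k$. So $\bE\supset\{C:C(\eta)\ge A(\eta)\}$.

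Likewise, each $B\in\Int\bL$ has a unit vector $\eta'$ with $\bL\supset\{C:C(\eta')\le B(\eta')\}$. Two such half-spaces meet unless $\eta'=\pm\eta$. Therefore one direction $\eta$ serves for all $A$ and $B$, and
\[
\bE=\{C(\eta)\ge c_1\},\qquad\bL=\{C(\eta)\le c_2\},\qquad c_2<c_1 .
\]
Let $g$ be the restriction of $u$ to a segment parallel to $\eta$. By penalizing the distance to the segment, we see that $g''\ge c_1$ and $g''\le c_2$ in the viscosity sense. Then $g-c_1s^2/2$ is convex and $g-c_2s^2/2$ is concave, which is impossible.
\end{proof}

A \emph{continuum} is a compact connected set. We use two facts about a closed rectangle $R$.
\begin{itemize}
\item[(T1)] Two continua in $R$ that join interlaced pairs of boundary points intersect.
\item[(T2)] If $g\in C(R)$ has no local maximum in $\Int R$, then each $a\in R$ is joined to $\partial R$ by a continuum in $\{g\ge g(a)\}$.
\end{itemize}
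The first is standard. For the second, the closure of the component of $\{g>g(a)-\eta\}$ containing $a$ meets $\partial R$ for each $\eta>0$. Take the intersection of these nested continua.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
\emph{Step 1: Normalization.} Take $A$ from Lemma \ref{lem:dich}. Since $A\in\Int\bE$, we may translate and subtract an affine function so that $u(0)=0$ and $u\le Q_{A_0}$ near $0$, where $A_0+2\e I\le A$ for some $\e>0$. Put $A_1=A_0+\e I$.

The matrices $A_1+\operatorname{diag}(\e,-t)$, $t\ge0$, lie in $A-\cP$. They belong to $\bE$ for $t=0$ but not for large $t$. Since $\bE$ and $\bL$ are closed and disjoint, there is $t>0$ for which this matrix, call it $A_2$, lies in neither set. Choose $\delta>0$ with $A_2+2\delta I\notin\bE$ and $A_2-2\delta I\notin\bL$. Put
\[
w=u-Q_{A_2},\qquad Q(x)=\tfrac12(-\e x_1^2+t\,x_2^2).
\]
Then $w-Q=u-Q_{A_1}\le-\frac\e2|x|^2$ near $0$. For every point $a$ and every affine function $\ell$,
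\begin{equation}\label{eq:saddle}
\begin{aligned}
&w-\ell-\delta|x-a|^2\ \text{ has no local maximum},\\
&w-\ell+\delta|x-a|^2\ \text{ has no local minimum}.
\end{aligned}
\end{equation}
Fix a small rectangle $R=[-\rho,\rho]\times[-r,r]$ with $r\le\rho$ and $16tr^2<\e\rho^2$. Then $Q(x-x')<0$ whenever $x$ is on a vertical side and $|x'|\le r/2$.

\smallskip
\emph{Step 2: The contact set.} Let $K$ be the compact set of points at which $w-Q-q\cdot x$ attains its maximum over $R$ for some $|q|\le\sigma$. For $x'\in K$, a choice of such a $q$ gives an affine function $\ell_{x'}$, with gradient $q+DQ(x')$, such that
\begin{equation}\label{eq:contact}
w(x)\le\ell_{x'}(x)+Q(x-x')\ \text{ on }R,\qquad w(x')=\ell_{x'}(x').
\end{equation}
Points of $K$ satisfy $|x'|\le2\sigma/\e$. Put $m=\delta r^2/16$, and fix $\sigma>0$ so small that $|x'|\le r/2$ and $|\ell_{x'}|\le m$ on $R$ for all $x'\in K$.

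The set $K$ has positive measure, by the usual Alexandrov--Jensen argument (compare \cite[Appendix]{CIL}). Indeed, let $u^j\to u$ be sup-convolutions. These are semiconvex and $\bE$-subharmonic near $R$. Let $K_j$ be the corresponding contact sets. For large $j$ they lie in any prescribed neighborhood of $K$. On $K_j$ the gradient of $u^j-Q_{A_1}$ is Lipschitz, and its image contains the disc $|q|\le\sigma$. Almost everywhere on $K_j$, the Hessian $D^2u^j$ lies in the bounded set $\bE\cap(A_1-\cP)$. The area formula gives $\pi\sigma^2\le C|K_j|$ with $C$ independent of $j$. Hence $|K|>0$.

\smallskip
\emph{Step 3: Ascending continua.} Fix $x'\in K$ and put $g=w-\ell_{x'}-\delta|x-x'|^2$. For small $\mu>0$, the function $g+\mu(x_2-x_2')$ vanishes at $x'$. By \eqref{eq:contact} it is negative on the vertical sides and on the line $x_2=x_2'-\mu/t$. So the continuum through $x'$ given by \eqref{eq:saddle} and (T2) reaches the top side.

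Let $\mu\to0$ and take a Hausdorff limit, and then argue in the same way downwards. We obtain a continuum $\Gamma_{x'}$ that joins the top side to the bottom side and on which $g\ge0$. Where it meets these sides, $w\ge\delta r^2/4-m=3m$.

Cover the part of the top and bottom sides where $w\ge3m$ by finitely many intervals on which $w>2m$. These intervals avoid the corners, where $w<m$. By the pigeonhole principle there are a top interval $J_+$, a bottom interval $J_-$, and a set $K'\subset K$ with $|\overline{K'}|>0$, such that $\Gamma_{x'}$ meets $J_+$ and $J_-$ for every $x'\in K'$.

The rest of $\partial R$ consists of a left arc and a right arc, each containing a vertical side. Since $w\ge\ell_{x'}$ on $\Gamma_{x'}$, (T1) gives:
\begin{equation}\label{eq:block}
\text{for }x'\in K',\text{ no continuum in }R\cap\{w<\ell_{x'}\}\text{ joins the two arcs.}
\end{equation}

\smallskip
\emph{Step 4: A point of twice differentiability.} Let $V$ be the concave envelope of $w-Q$ on $R$. By Alexandrov's theorem, there is a density point $x_0$ of $\overline{K'}$ at which $V$ has a second-order expansion and its supergradients have the corresponding first-order expansion. Let $T$ be the quadratic Taylor polynomial of $V+Q$ at $x_0$. Then $w\le T+o(|x-x_0|^2)$, and for $x'\in K$,
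\begin{equation}\label{eq:jets}
\ell_{x'}(x')=T(x')+o(|x'-x_0|^2),\qquad D\ell_{x'}=DT(x')+o(|x'-x_0|).
\end{equation}

We claim that $w=T+o(|x-x_0|^2)$. If not, there are $\nu>0$ and points $a$ with $\lambda=|a-x_0|\to0$, $\lambda>0$, and $w(a)\le T(a)-\nu\lambda^2$. Let $\ell_a^T$ be the affine function tangent to $T$ at $a$. By \eqref{eq:saddle} and (T2), a continuum $\Sigma$ joins $a$ to $\partial R$, and on it
\[
w\le\ell^T_a-\nu\lambda^2-\delta|x-a|^2 .
\]
Fix a small $\kappa>0$. By density there are points $x^\pm\in K'$ with $x^\pm=a\pm\kappa\lambda e_1+o(\lambda)$. Write $\ell^\pm=\ell_{x^\pm}$. For small $\lambda$, \eqref{eq:jets} gives
\[
\ell^\pm\ge\ell_a^T-C\kappa^2\lambda^2-C\kappa\lambda|x-a|,
\]
where $C$ depends only on $T$. Hence on $\Sigma$,
\[
w-\ell^\pm\le\Bigl(-\nu+C\kappa^2+\frac{C^2\kappa^2}{4\delta}\Bigr)\lambda^2<0,
\]
provided $\kappa$ was chosen small enough. In particular $w<m$ on $\Sigma$, so $\Sigma$ meets the left arc or the right arc.

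Suppose it meets the right arc. On the horizontal segment from $a$ to the left side we have $|x_1-x_1^+|\ge\kappa\lambda/2$ and $|x_2-x_2^+|=o(\lambda)$. So $Q(x-x^+)<0$ there, and $w<\ell^+$ by \eqref{eq:contact}. The union of this segment with $\Sigma$ contradicts \eqref{eq:block}. If $\Sigma$ meets the left arc, use $x^-$ and the segment to the right side.

This proves the claim. Thus $u$ is twice differentiable at $x_0$, and its Hessian there lies in $\bE\cap\bL$. This is the desired contradiction.
\end{proof}

\section{Remaining Questions}

\begin{question}
Can a function be harmonic for two disjoint equations when $n=3$, $4$ or $5$?
\end{question}

The function in Proposition \ref{prop:base} needs only three variables. The other three are used to record the point of contact in a traceless matrix, and traceless $2\times2$ matrices can record only two coordinates. In the other direction, the proof of Theorem C depends on planar topology.

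\begin{question}
When $n=2$, is every harmonic of every pair a canonical harmonic?
\end{question}

Theorem \ref{thm:plane} shows that this is true when $\bH=\emptyset$. Example \ref{ex:cone} shows that it is false in general for every $n\ge3$.

\end{document}
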